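\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newcommand{\ctlast}{\ensuremath{\mathrm{CTL}^\ast}\xspace}
\newcommand{\true}{\mathsf{true}}
\newcommand{\false}{\mathsf{false}}
\newcommand{\limp}{\Rightarrow}
\newcommand{\liff}{\Leftrightarrow}
\newcommand{\subst}{\leftarrow}
\newcommand{\U}{\mathbin{U}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\cont}{\mathsf{c}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\heading}[1]{\medskip\noindent\textbf{#1}\hspace{0.05in}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The Unique Robust Definition of Vacuity for \ctlast}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A specification holds \emph{vacuously} if some part of it plays no role in the
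result of model-checking. The original definition, insensitivity to replacing a
subformula, depends on the logic that supplies the replacements and on irrelevant
details of the model. Trace vacuity and, later, bisimulation vacuity were proposed
as \emph{robust} alternatives.

In this article, we show that bisimulation vacuity is unsound for path
subformulas. We then state robustness as three axioms and prove that exactly one
definition of vacuity for \ctlast satisfies them. The reason is a collapse.
Whatever can be achieved by interpreting a subformula as an arbitrary set of
pointed paths, in an arbitrary bisimilar model, is achieved in a finite bisimilar
model by one LTL formula that depends only on the length of the specification. The
resulting \emph{path vacuity} is 2EXPTIME-complete and polynomial in the model,
and it defines exactly the same classes of models as the modal $\mu$-calculus.

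We also show where this stops. For regular subexpressions, as found in industrial
specification languages, no robust definition is decidable, even on a fixed
two-state model. For satisfied linear-time formulas, we determine the complexity
of two older definitions. Syntactic vacuity in multiple occurrences is
PSPACE-complete. Regular vacuity, for which the known upper bound was EXPSPACE, is
coNEXPTIME-complete.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A model-checker reports whether a system satisfies a temporal property. It does
not report whether the property holds for the reason its author had in mind. For
example, the requirement
\begin{quote}
``whenever the alarm is raised, the valve eventually closes''
\end{quote}
is met by a model in which a wiring error keeps the alarm silent. The clause about
the valve could be replaced by anything, and the property is called \emph{vacuous}
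in that clause. Beer et al.~\cite{beer} found that such passes are common in
hardware verification and that they indicate real errors.

Beer et al.\ call a formula vacuous in a subformula if no replacement of the
subformula changes the result. For a single occurrence, this \emph{syntactic
vacuity} is tested by substituting $\true$ and $\false$~\cite{beer,kv}. For
several occurrences, Armoni et al.~\cite{armoni} showed that it is fragile: the
answer can change when an operator is added to the logic, or an unrelated
proposition to the model. They proposed \emph{trace vacuity} for LTL. Gurfinkel
and Chechik~\cite{gc} showed that trace vacuity is in turn fragile for branching
time, and proposed \emph{bisimulation vacuity} for \ctlast.

Each of these definitions was motivated by a counterexample to its predecessor.
This leaves the underlying question open: is there a right definition, and how
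would one recognize it? In this article, we answer that question for \ctlast.

We first observe that bisimulation vacuity is not yet the answer, since it can
declare a path subformula irrelevant although replacing it by $\true$ changes the
result. We then ask three things of a definition. It should never be contradicted
by an LTL replacement. It should not change when the model is extended without
changing its behavior. And it should report vacuity when no interpretation
whatsoever of the subformula can affect the result. Our main result,
Theorem~\ref{thm:unique}, is that \emph{exactly one definition has these three
properties}. We call it \emph{path vacuity}. It agrees with bisimulation vacuity
when replacements are state formulas, and with trace vacuity for satisfied LTL
formulas.

The first two requirements speak only of finite models and LTL formulas. The third
speaks of arbitrary sets of paths in arbitrary models. Theorem~\ref{thm:witness}
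shows that these two ends meet. In particular, a definition that is insensitive to
the model is automatically insensitive to the logic, so no new temporal operator
can force a further revision.

We show that detecting path vacuity is 2EXPTIME-complete and takes time polynomial
in the model. We also characterize what a vacuity check can say about a model: it
is exactly what the modal $\mu$-calculus can say. For the original syntactic
definition, we show that vacuous satisfaction of LTL formulas is PSPACE-complete.

Finally, we consider vacuity in regular subexpressions, introduced by Bustan et
al.~\cite{bustan}. Here the situation is different: every robust definition is
undecidable. For satisfied linear-time formulas, Bustan et al.\ left a gap between
NEXPTIME-hardness and membership in EXPSPACE, and we close it.

Section~\ref{sec:background} fixes the notation. Section~\ref{sec:definition}
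defines path vacuity and proves that it is the unique robust definition.
Section~\ref{sec:complexity} studies complexity and expressive power, and
Section~\ref{sec:regular} treats regular expressions.
Sections~\ref{sec:related} and~\ref{sec:conclusion} discuss related work and
conclude.

\section{Background}
\label{sec:background}

In this section, we fix our notation and state the results on automata and games
that we use.

\subsection{Models of Computation}

A \emph{model} is a tuple $M=(AP,S,R,s_0,I)$ with a finite set $AP$ of atomic
propositions, a set $S$ of states, a total relation $R\subseteq S\times S$, an
initial state $s_0$, and a labeling $I:S\to 2^{AP}$. A \emph{Kripke structure} is
a finite model. Unless stated otherwise, a \emph{path} $\pi$ is infinite and
starts at $s_0$. We write $\pi[0..i]$ for its first $i+1$ states. Its \emph{trace}
is its sequence of labels.

Two models are \emph{bisimilar over $P$} if some relation between their states
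contains the pair of initial states, relates only states that agree on the
propositions in $P$, and matches every successor of either of two related states
with a related successor of the other. Such models satisfy the same \ctlast
formulas over $P$. An \emph{extension} of a Kripke structure $K$ is a Kripke
structure that has all propositions of $K$, possibly others, and is bisimilar to
$K$ over the propositions of $K$.

Our running example is the Kripke structure $\mW$ with states $s_0$ and $s_1$,
transitions $s_0\to s_0$, $s_0\to s_1$ and $s_1\to s_1$, and a proposition $p$
that holds only in $s_1$.

\subsection{Temporal Logic}

State formulas $\varphi$ and path formulas $\psi$ of \ctlast are given by
\[
\varphi ::= p \mid \neg\varphi \mid \varphi\land\varphi \mid E\psi,
\qquad
\psi ::= \varphi \mid \neg\psi \mid \psi\land\psi \mid X\psi \mid \psi\U\psi,
\]
with the usual semantics and the usual abbreviations $A$, $F$ and $G$. An
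\emph{LTL formula} is a path formula without path quantifiers.

A \emph{context} $C$ is a state formula in which a variable $x$ may occur as an
atomic \emph{path} formula. We write $C[\xi]$ for the result of replacing every
occurrence of $x$ by the path formula $\xi$. To ask whether a specification is
vacuous in some occurrences of a subformula, one replaces these occurrences by
$x$. If only state formulas are to be considered as replacements, one uses $Ax$
instead, because every state formula $\varphi$ is equivalent to $A\varphi$.
Throughout, $P$ denotes the set of propositions of the context at hand, and all
models interpret $P$.

\subsection{Automata and Games}

A parity condition holds if the largest priority that occurs infinitely often is
even. A B\"uchi automaton is \emph{counter-free} if, for every state $q$, word $u$
and $k\geq1$, a path from $q$ to $q$ on $u^k$ implies a path from $q$ to $q$ on
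$u$.

\begin{theorem}\label{thm:known}
\leavevmode
\begin{enumerate}
\item[(a)] An LTL formula of length $n$ has an equivalent nondeterministic B\"uchi
automaton with $2^{O(n)}$ states~\cite{vw}.
\item[(b)] A B\"uchi automaton with $n$ states has an equivalent deterministic
parity automaton with $2^{O(n\log n)}$ states and $O(n)$
priorities~\cite{piterman}.
\item[(c)] The language of a counter-free nondeterministic B\"uchi automaton is
definable in LTL~\cite{dg}.
\item[(d)] The winner of a parity game has a positional winning
strategy~\cite{ej}. Games with $N$ positions and at most $\log N$ priorities can
be solved in time polynomial in $N$~\cite{calude}.
\end{enumerate}
\end{theorem}

\section{Towards a Unique Definition of Vacuity}
\label{sec:definition}

We begin with two of the existing definitions.

\begin{definition}[Syntactic Vacuity \cite{beer,armoni}]
A context $C$ is \emph{syntactically vacuous} in $K$ if $C[\xi]$ has the same
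truth value in $K$ for all LTL formulas $\xi$ over the propositions of $K$.
\end{definition}

\begin{definition}[Bisimulation Vacuity \cite{gc}]
A formula $\varphi$ is \emph{bisimulation vacuous} in a subformula $\psi$ in $K$
if, for a fresh proposition $q$, the formula $\varphi[\psi\subst q]$ has the same
truth value in all extensions of $K$ that interpret $q$.
\end{definition}

\heading{A weakness of bisimulation vacuity.}
The property
\[
\varphi = E(Fp)\land E\neg(Fp)
\]
says that $p$ is possible but not inevitable. It holds in $\mW$, and it fails once
$Fp$ is replaced by $\true$. So it should not be vacuous in $Fp$. However,
$Eq\land E\neg q$ is unsatisfiable when $q$ is a proposition. Thus $\varphi$ is
bisimulation vacuous in $Fp$, in every model.

The same happens with failing linear-time properties. If $q$ is a proposition,
then $AG(q\liff Xp)$ fails in every extension of $\mW$. Replacing $q$ by $Xp$
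makes it valid. In both examples, a proposition has one value in a state, whereas
a path formula can have different values on different paths through that state.
The soundness proof in~\cite{gc} considers only state formulas as replacements.

\subsection{Path Vacuity}

The examples suggest letting $x$ depend on the path. We allow it to depend on the
path in any way at all.

A \emph{point} of a model $M$ is a pair $(\pi,i)$ of a path and a position on it.
A \emph{path predicate} is a set $Y$ of points. Given $Y$, formulas are evaluated
at points. Propositions, Boolean connectives and temporal operators have their
usual meaning along $\pi$, and
\begin{align*}
(\pi,i)\models x &\quad\text{iff}\quad (\pi,i)\in Y,\\
(\pi,i)\models E\psi &\quad\text{iff}\quad (\pi',i)\models\psi
   \text{ for some path $\pi'$ with } \pi'[0..i]=\pi[0..i].
\end{align*}
This is the non-local semantics of~\cite{bauer}. The value of a state formula at
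$(\pi,i)$ depends only on $\pi[0..i]$. We write $M,Y\models C$ if $C$ holds at
position $0$. If $Y$ is the set of points at which a formula $\xi$ holds, then
$M,Y\models C$ iff $M\models C[\xi]$. Formulas with past operators, regular
expressions or fixpoints define path predicates as well.

\begin{definition}[Path Vacuity]
A \emph{variant} of $K$ is a model, finite or infinite, that is bisimilar to $K$
over $P$. A context $C$ is \emph{attainable} in $K$ if $M,Y\models C$ for some
variant $M$ and some path predicate $Y$. It is \emph{path vacuous} in $K$ if $C$
and $\neg C$ are not both attainable.
\end{definition}

For example, $Ex\land E\neg x$ is not path vacuous in $\mW$. It is attained by the
predicate of $Fp$, and its negation is attained by the empty predicate.

\subsection{Robustness}

A \emph{definition of vacuity} is any relation $V$ between Kripke structures and
contexts.

\begin{definition}[Robustness]\label{def:robust}
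A definition of vacuity $V$ is \emph{robust} if it satisfies the following.
\begin{description}
\item[Soundness.] If $V(K,C)$, then $C$ is syntactically vacuous in $K$.
\item[Invariance.] If $K'$ is an extension of $K$, then $V(K,C)$ iff $V(K',C)$.
\item[Adequacy.] If $C$ has the same truth value under all interpretations of $x$
in all variants of $K$, then $V(K,C)$.
\end{description}
\end{definition}

Adequacy says only that $V$ contains path vacuity. Soundness and Invariance bound
$V$ from the other side, using nothing but LTL formulas and finite structures. The
next theorem shows that there is no room between the two bounds.

\begin{theorem}[Witness Theorem]\label{thm:witness}
For every $\ell$ there is an LTL formula $\xi$, over fresh propositions, with the
following property. For every context $C$ of length at most $\ell$ and every
Kripke structure $K$,
\[
C\text{ is attainable in }K
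\quad\text{iff}\quad
K'\models C[\xi]\text{ for some extension $K'$ of $K$.}
\]
\end{theorem}

The proof has to overcome two difficulties. First, a path predicate cannot be
written on the states of a model, not even after unrolling. We therefore record
only the values of the state subformulas, together with tags that give each
existential claim a path of its own (Section~\ref{sec:cert}). Second, the values
of $x$ must be recovered by a formula that sees only the future, and its choices
at different positions must fit together (Section~\ref{sec:select}).

\subsection{Certificates}
\label{sec:cert}

Fix a context $C$, and let $E\psi_1,\dots,E\psi_m$ be its quantified subformulas.
A \emph{decoration} is a pair $\gamma=(H,\tau)$ of a set
$H\subseteq\{1,\dots,m\}$ and a \emph{tag} $\tau\in\{0,1,\dots,m,\cont\}$. The set
$H$ lists the subformulas that are claimed to hold. Tag $k$ starts a witness path
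for $E\psi_k$, tag $\cont$ continues a witness path, and tag $0$ carries no
commitment. We use a proposition $e_k$ for ``$k\in H$'' and a proposition $t_\tau$
for ``the tag is $\tau$''.

Let $\hat C$ and $\hat\psi_k$ be obtained from $C$ and $\psi_k$ by replacing each
maximal quantified subformula $E\psi_j$ by $e_j$. Then $\hat C$ is propositional,
and each $\hat\psi_k$ is an LTL formula that may contain $x$. Put
\[
\beta \;=\; G\bigwedge_{k=1}^m
\Bigl(\bigl(\hat\psi_k\limp e_k\bigr)\;\land\;
\bigl(X(t_k\land XG\,t_\cont)\limp\hat\psi_k\bigr)\Bigr).
\]
Consider infinite words whose letters are pairs of a subset of $P$ and a
decoration. Let $L_C$ be the set of those words that satisfy $\beta$ for
\emph{some} assignment of truth values to $x$ at their positions. The length of
$\beta$ is $O(|C|)$. By Theorem~\ref{thm:known}(a), $L_C$ is accepted by a B\"uchi
automaton $\mathcal N_C$ with $2^{O(|C|)}$ states that guesses the values of $x$
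and stores the most recent guess in its state.

\begin{definition}[Certificate]
A \emph{certificate} for $C$ is a model with a decoration on each state such that:
\begin{enumerate}
\item[(C1)] the initial state satisfies $\hat C$;
\item[(C2)] a state decorated by $(H,\tau)$ has a successor tagged $k$ for each
$k\in H$, and a successor tagged $\cont$ if $\tau\neq0$;
\item[(C3)] the word of $P$-labels and decorations along each path belongs to
$L_C$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:cert}
If $C$ is attainable in $K$, then some variant of $K$ can be decorated to form a
certificate for $C$.
\end{lemma}

\begin{proof}
Let $M,Y\models C$, where $M$ is a variant of $K$. For a path prefix $\rho$ with
last position $i$, let $H(\rho)$ be the set of $k$ such that $E\psi_k$ holds at
$\rho$. For each such $k$, choose a path $\pi_{\rho,k}$ that extends $\rho$ and
satisfies $(\pi_{\rho,k},i)\models\psi_k$.

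The states of the certificate are the triples $(\rho,\tau,\pi)$, where $\pi=\bot$
if $\tau=0$, and $\pi$ is a path that extends $\rho$ otherwise. Such a state has
the label of the last state of $\rho$ and the decoration $(H(\rho),\tau)$. The
initial state is $(s_0,0,\bot)$. If $\rho$ has last position $i$, the successors
of $(\rho,\tau,\pi)$ are
\begin{itemize}
\item $(\rho s,0,\bot)$, for every successor $s$ of the last state of $\rho$;
\item $(\pi_{\rho,k}[0..i+1],\,k,\,\pi_{\rho,k})$, for every $k\in H(\rho)$;
\item $(\pi[0..i+1],\,\cont,\,\pi)$, if $\tau\neq0$.
\end{itemize}
Mapping a triple to the last state of $\rho$ is a bisimulation with $M$.
Conditions (C1) and (C2) hold by construction.

For (C3), take a path of the certificate. Its first components are the prefixes of
a path $\pi$ of $M$. Let $x$ be true at position $i$ iff $(\pi,i)\in Y$. Then
$\hat\psi_k$ holds at $i$ iff $(\pi,i)\models\psi_k$, which gives the first
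implication of $\beta$. Suppose that the tag is $k$ at position $i+1$ and $\cont$
at all later positions. Then $\pi=\pi_{\rho,k}$ for $\rho=\pi[0..i]$, so
$(\pi,i)\models\psi_k$. This gives the second implication.
\end{proof}

To make the certificate finite, we use a game $\mathcal G(K,C)$ between Builder
and Challenger. Let $\mathcal D$ be a deterministic parity automaton for $L_C$. A
\emph{main position} is a triple $(s,\gamma,d)$ of a state of $K$, a decoration,
and a state of $\mathcal D$. It has the priority of $d$. The component $d$ is
always the state of $\mathcal D$ after reading the labels and decorations of the
main positions visited so far, including the current one.

Builder starts by choosing a decoration of $s_0$ that satisfies $\hat C$, and
loses if there is none. At a main position $(s,(H,\tau),d)$, Challenger
\emph{requests} a successor of $s$, or a tag $k\in H$, or, if $\tau\ne0$, the tag
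$\cont$. Builder \emph{answers} with a main position $(s',\gamma',d')$ in which
$s'$ is a successor of $s$ and which has the requested state or the requested tag.
Builder wins the plays that satisfy the parity condition.

\begin{lemma}\label{lem:game}
If some variant of $K$ can be decorated to form a certificate for $C$, then
Builder wins $\mathcal G(K,C)$. If Builder wins, then some extension of $K$ can be
decorated to form a certificate for $C$.
\end{lemma}

\begin{proof}
For the first claim, Builder maintains a state $v$ of the certificate that is
bisimilar to the current state of $K$, and plays the decoration of $v$. If a
successor $s'$ is requested, bisimilarity provides a matching successor of $v$. If
a tag is requested, (C2) provides a successor of $v$ with that tag, and
bisimilarity provides a matching $s'$. The play follows a path of the certificate,
so Builder wins by (C3).

For the second claim, fix a positional winning strategy. Take the main positions
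that are reachable under it as states, and Builder's answers as transitions. Label
$(s,\gamma,d)$ by $I(s)$ and decorate it by $\gamma$. Every successor of $s$ can
be requested, so the projection to $s$ is a bisimulation over all propositions of
$K$. The rules of the game give (C1) and (C2). Every path is a play that follows
the strategy, which gives (C3).
\end{proof}

\subsection{Selecting a Run in LTL}
\label{sec:select}

Condition (C3) says that $\mathcal N_C$ has an accepting run on each path. We now
show that an LTL formula can follow one such run, provided that a deterministic
observer annotates the path. A \emph{monitor} is a deterministic finite-state
transducer that emits one output letter for each input letter. In a run of a
B\"uchi automaton on $w=w_0w_1\cdots$, we write $q_i$ for the state reached after
reading $w_i$.

\begin{lemma}\label{lem:select}
For every $n$ there are a finite alphabet $\Lambda_n$ and an LTL formula $\xi_n$
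over $\Lambda_n$ with the following property. For every B\"uchi automaton
$\mathcal N$ with at most $n$ states and every set $Q_x$ of its states, there is a
monitor such that each word $w\in L(\mathcal N)$ has an accepting run in which,
for all $i$,
\[
q_i\in Q_x
\quad\text{iff}\quad
\xi_n\text{ holds at position $i$ of the monitor's output on $w$.}
\]
\end{lemma}

\begin{proof}
Let $\mathcal N$ have initial states $Q_0$, transition function $\Delta$ and
accepting states $Q_F$. Let $w\in L(\mathcal N)$.

\emph{The split tree.} We use the reduced split tree of~\cite{ms,kw}. Each level
is a list of disjoint sets of states. Level $-1$ consists of $Q_0$. To obtain
level $i$, replace each set $Z$ of level $i-1$ by its \emph{accepting child}
$\Delta(Z,w_i)\cap Q_F$, followed by its \emph{other child}
$\Delta(Z,w_i)\setminus Q_F$. Then keep only the leftmost occurrence of each
state, and delete the empty sets.

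This tree has a branch with infinitely many accepting children. To see this, call
a state at level $i$ \emph{live} if $w_{i+1}w_{i+2}\cdots$ is accepted from it,
and let $Z_i$ be the leftmost set at level $i$ that contains a live state. The
parent of a set with a live state contains a live state. Hence all live successors
of states of $Z_i$ lie in children of $Z_i$, and $Z_{i+1}$ is one of these
children. If it were the other child from some level on, then an accepting run
from a live state of $Z_i$ at that level would never visit $Q_F$ again. This is
impossible.

\emph{An ordered forest of runs.} For every state in a set at level $i\ge0$,
choose as its \emph{parent} the least state of the parent set that has a
$w_i$-transition to it. This gives a forest whose nodes are states, with at most
$n$ nodes on each level. Its infinite branches are runs on $w$. By K\"onig's
lemma, applied to the nodes inside the sets $Z_i$, some branch is an accepting
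run.

Number the nodes of each level by $1,\dots,r$, sorting them first by the number of
their parent and then by a fixed order on states. The parent map
$g:\{1,\dots,r\}\to\{1,\dots,n\}$ is then non-decreasing. At position $i$, the
monitor outputs the tuple $(r,g,f,\chi)$ of level $i$, where $f$ and $\chi$ are
the sets of numbers of the nodes in $Q_F$ and in $Q_x$. The monitor needs to
remember only the current list of sets and its numbering. Let $\Lambda_n$ be the
set of all such tuples with $r\le n$ and $g$ non-decreasing.

Call a node \emph{good} if it lies on an accepting infinite branch, and let $a_i$
be the least good node of level $i$. The parent of $a_{i+1}$ is good, so it is at
least $a_i$. The node $a_i$ has a good child, which is at least $a_{i+1}$, so by
monotonicity the parent of $a_{i+1}$ is at most $a_i$. Thus the nodes $a_i$ form a
branch. Branches that have separated never meet again, so there are at most $n$
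infinite branches. Hence the branch $(a_i)$ shares infinitely many nodes with one
accepting branch, and is equal to it. This is the run that we select.

\emph{Defining the run.} Consider the B\"uchi automaton over $\Lambda_n$ with
states $\{1,\dots,n\}\times\{0,1\}$, in which $(j,b)$ is accepting iff $b=1$. On
the letter $(r,g,f,\chi)$, it can move from $(j,b)$ to $(j',b')$ if $j'\le r$,
$g(j')=j$, and $b'$ records whether $j'\in f$. Node $j$ of level $i$ is good iff
this automaton accepts, from $(j,0)$, the output after position $i$.

The automaton is counter-free. For a nonempty word $u$, let $h$ be the composition
of its parent maps. This is a non-decreasing partial function, and $u$ leads from
node $j$ to node $j'$ iff $h(j')=j$. Suppose that $u^k$ leads from $(j,b)$ to
itself, so that $h^k(j)=j$. If $h(j)>j$, then
$j<h(j)\le h^2(j)\le\dots\le h^k(j)$, a contradiction. The case $h(j)<j$ is
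symmetric. So $h(j)=j$. The bit $b$ is determined by $j$ and the last letter of
$u$. Therefore $u$ leads from $(j,b)$ to itself.

By Theorem~\ref{thm:known}(c), the language accepted from $(j,0)$ is defined by an
LTL formula $\mathit{good}_j$. We put
\[
\xi_n=\bigvee_{j=1}^n\Bigl(\text{``$j\in\chi$''}\land X\mathit{good}_j\land
\bigwedge_{j'<j}\neg X\mathit{good}_{j'}\Bigr).
\]
This formula holds at position $i$ iff the state at node $a_i$ is in $Q_x$, and it
depends only on $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:witness}]
Let $n$ bound the number of states of $\mathcal N_C$ for all contexts of length at
most $\ell$. Let $\xi=\xi_n$, with one fresh proposition for each letter of
$\Lambda_n$. The ``if'' direction holds because an extension is a variant and
$\xi$ defines a path predicate.

Suppose that $C$ is attainable. By Lemmas~\ref{lem:cert} and~\ref{lem:game}, some
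extension $N$ of $K$ carries a certificate. Apply Lemma~\ref{lem:select} to
$\mathcal N_C$, taking for $Q_x$ the states in which $x$ was last guessed to be
true. Let $K'$ be the product of $N$ with the monitor, where each state is also
labeled by the current output. The monitor is deterministic, so $K'$ is an
extension of $K$ and is again a certificate. By (C3) and Lemma~\ref{lem:select},
\begin{equation}\label{eq:beta}
\text{every path of $K'$ satisfies $\beta[x\subst\xi]$.}
\end{equation}

We show by induction on subformulas that $(E\psi_k)[\xi]$ and $e_k$ agree at all
points of $K'$. By the induction hypothesis, $\psi_k[\xi]$ and $\hat\psi_k[\xi]$
agree at all points. If $(E\psi_k)[\xi]$ holds at $(\pi,i)$, then
$\hat\psi_k[\xi]$ holds at position $i$ of some path with the prefix $\pi[0..i]$.
By~\eqref{eq:beta}, $e_k$ holds there. Conversely, let $e_k$ hold at $(\pi,i)$. By
(C2), the prefix $\pi[0..i]$ can be continued by a state tagged $k$ and then
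forever by states tagged $\cont$. By~\eqref{eq:beta}, $\hat\psi_k[\xi]$ holds at
position $i$ of this path, so $(E\psi_k)[\xi]$ holds at $(\pi,i)$.

Now (C1) gives $K'\models C[\xi]$.
\end{proof}

\subsection{Properties of Path Vacuity}

We can now prove the main result.

\begin{theorem}[Uniqueness]\label{thm:unique}
Path vacuity is robust, and it is the only robust definition of vacuity for
\ctlast.
\end{theorem}

\begin{proof}
Path vacuity is sound because $K$ is a variant of itself. It is invariant because
$K$ and its extensions have the same variants. It is adequate by definition.

Let $V$ be robust. If $C$ is path vacuous in $K$, then $V(K,C)$ holds by Adequacy.
Otherwise, both $C$ and $\neg C$ are attainable. Apply Theorem~\ref{thm:witness}
to $\neg C$ if $K\models C[\true]$, and to $C$ if not. This gives an extension
$K'$ and an LTL formula $\xi$ such that the value of $C[\xi]$ in $K'$ differs from
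the value of $C[\true]$ in $K$. By bisimilarity, the latter is also the value of
$C[\true]$ in $K'$. So $V(K',C)$ fails by Soundness, and $V(K,C)$ fails by
Invariance.
\end{proof}

The earlier semantic definitions are special cases.

\begin{proposition}\label{prop:special}
\leavevmode
\begin{enumerate}
\item[(a)] A formula $\varphi$ is bisimulation vacuous in $\psi$ in $K$ iff the
context $\varphi[\psi\subst Ax]$ is path vacuous in $K$.
\item[(b)] Let $C=A\psi$, where $\psi$ has no path quantifiers. Then $\neg C$ is
attainable in $K$ iff some trace of $K$ falsifies $\psi$ for some values of $x$.
The context $C$ is attainable iff every trace of $K$ satisfies $\psi$ for some
values of $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) A proposition $q$ of an extension defines a path predicate under which $Ax$ is
equivalent to $q$. Conversely, by Theorem~\ref{thm:witness}, an attainable truth
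value is attained in some extension by a formula $\xi$. Let $q$ hold in the states
of this extension that satisfy $A\xi$.

(b) All variants have the same traces over $P$, and a path predicate can be chosen
independently on each path.
\end{proof}

By part (b), vacuous satisfaction of an LTL formula is exactly the trace vacuity
of~\cite{armoni}. Vacuous failure also depends only on the traces of the model, as
one expects of a linear-time property.

In summary, path vacuity is sound for every logic whose formulas are evaluated at
points. Whenever it reports that a subformula matters, the report is backed by an
LTL replacement in a finite extension of the model.

\section{Complexity of Vacuity Detection}
\label{sec:complexity}

In this section, we determine the complexity and the expressive power of path
vacuity. We then return to syntactic vacuity.

\subsection{Complexity of Detecting Path Vacuity}

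The proof of Theorem~\ref{thm:witness} is a cycle of implications through
Lemmas~\ref{lem:cert} and~\ref{lem:game}. It therefore also shows that
\begin{equation}\label{eq:game}
\text{$C$ is attainable in $K$ iff Builder wins $\mathcal G(K,C)$.}
\end{equation}

\begin{theorem}
Deciding whether $C$ is path vacuous in $K$ is 2EXPTIME-complete. It can be done
in time $|K|^{O(1)}\cdot2^{2^{O(|C|)}}$.
\end{theorem}

\begin{proof}
\emph{Membership.} By Theorem~\ref{thm:known}(a,b), the game $\mathcal G(K,C)$ has
size $|K|\cdot2^{2^{O(|C|)}}$ and has $d=2^{O(|C|)}$ priorities. Adding $2^d$
unreachable positions preserves the size bound and makes
Theorem~\ref{thm:known}(d) applicable. We solve the games for $C$ and for
$\neg C$.

\emph{Hardness.} Bisimulation vacuity is 2EXPTIME-hard for
\ctlast~\cite[Theorem~4.1]{gc}, and Proposition~\ref{prop:special}(a) reduces it
to path vacuity.
\end{proof}

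\subsection{Vacuity and the $\mu$-Calculus}

The practical algorithms of~\cite{beer,kv,gc} reduce vacuity in restricted
formulas to model-checking. We now identify the logic that such a reduction needs
in general.

We use two facts about the modal $\mu$-calculus. First, it has the same expressive
power as alternating parity automata with $\Box$ and $\Diamond$
moves~\cite{wilke}. Second, every sentence $\theta$ over $P$ has a
\emph{$\mu$-automaton}~\cite{jw,dh}. This consists of a finite set $Q$, a state
$q_0\in Q$, priorities $\Omega:Q\to\mathbb N$, and a family $\delta(q,a)$ of
subsets of $Q$ for each $q\in Q$ and $a\subseteq P$. A model satisfies $\theta$
iff some tree bisimilar to it has an \emph{accepting run}, that is, a labeling by
$Q$ such that:
\begin{itemize}
\item the root is labeled by $q_0$;
\item at a node with label $q$ and valuation $a$, the set of labels of the
children is in $\delta(q,a)$;
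\item every branch satisfies the parity condition.
\end{itemize}

\begin{theorem}\label{thm:mu}
Let $\mathcal K$ be a class of Kripke structures over a fixed set of propositions.
Some context is path vacuous in exactly the members of $\mathcal K$ if and only if
$\mathcal K$ is definable in the modal $\mu$-calculus.
\end{theorem}

\begin{proof}
\emph{From contexts to sentences.} The game $\mathcal G(K,C)$ is the acceptance
game on $K$ of an alternating parity automaton with states $(\gamma,d)$ that does
not depend on $K$. A request for a successor is a $\Box$ move, and a request for a
tag is a $\Diamond$ move. Each is followed by a disjunction over the permitted
decorations. By~\eqref{eq:game}, attainability is definable in the
$\mu$-calculus, and hence so is path vacuity.

\emph{From sentences to contexts.} Let $\theta$ define the complement of
$\mathcal K$, and take a $\mu$-automaton for $\theta$. We write a run into the
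single variable $x$, recording it only once every $\ell$ steps.

Let $r$ range over the numbers from $0$ to the largest priority, and let $\ell-4$
be the number of pairs $(q,r)$. Give these pairs distinct \emph{codewords}
$110^j10^{\ell-3-j}$ with $1\le j\le\ell-4$. In a concatenation of codewords, the
factor $11$ occurs only at the start of a codeword. Let $\kappa_{q,r}$ be the state
formula $A\bigwedge_{i<\ell}X^i(\pm x)$ that spells the codeword of $(q,r)$, and
let $\kappa_r=\bigvee_q\kappa_{q,r}$. Define $\Phi^0_{q,r}=\kappa_{q,r}$ and
\[
\Phi^{j+1}_{q,r}=\bigvee_{a\subseteq P}\;\bigvee_{D\in\delta(q,a)}
\Bigl(a\land\bigwedge_{q'\in D}EX\,\Phi^j_{q',\max(r,\Omega(q'))}
\land AX\bigvee_{q'\in D}\Phi^j_{q',\max(r,\Omega(q'))}\Bigr),
\]
where $a$ also stands for the conjunction that describes the valuation $a$. Let
\[
C=\kappa_{q_0,0}\;\land\;
AG\bigwedge_{q,r}\bigl(\kappa_{q,r}\limp\Phi^\ell_{q,0}\bigr)\;\land\;
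A\bigvee_{r\text{ even}}\Bigl(GF\kappa_r\land\bigwedge_{r'>r}FG\neg\kappa_{r'}\Bigr).
\]
The empty predicate attains $\neg C$. It remains to show that $C$ is attainable in
$K$ iff $K\models\theta$.

Suppose that a tree bisimilar to $K$ has an accepting run. Assign $(q_0,0)$ to the
root. To every other node whose depth is a multiple of $\ell$, assign its label
and the largest priority among the last $\ell$ nodes up to and including it. On
each path, let $x$ spell the codewords of these pairs. Then $\kappa_{q,r}$ holds
exactly at the nodes that are assigned $(q,r)$. The three conditions on a run give
the three conjuncts of $C$.

Conversely, let $M,Y\models C$ for a variant $M$. We build a tree whose nodes
carry tuples $(\rho,q,r,j)$ such that $1\le j\le\ell$ and $\Phi^j_{q,r}$ holds at
the path prefix $\rho$. The root carries $(s_0,q_0,0,\ell)$. At a node, choose a
true disjunct, with set $D$. The children carry all tuples $(\rho s,q',r',j-1)$
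such that $q'\in D$, $r'=\max(r,\Omega(q'))$, and $\Phi^{j-1}_{q',r'}$ holds at
$\rho s$. If $j=1$, we replace such a tuple by $(\rho s,q',0,\ell)$, as the second
conjunct of $C$ allows.

By the $AX$ part of the disjunct, the tree is bisimilar to $M$. By the $EX$ part,
the set of labels of the children is $D$. A branch follows a path of $M$ on which
some $\kappa_{q,r}$ holds at every multiple of $\ell$, where $r$ is the largest
priority of the preceding block. On this path, $x$ spells a concatenation of
codewords, so no other formula $\kappa_{q',r'}$ holds at any position. The third
conjunct of $C$ now gives the parity condition. Hence $K\models\theta$.
\end{proof}

\subsection{Deciding Syntactic Vacuity of Satisfied LTL Formulas}

If the model may not be extended, a replacement must take the same value at any
two positions from which the trace looks the same. For satisfied LTL formulas,
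this turns out to be the only restriction. A nonempty word is \emph{primitive} if
it is not a power of a shorter word. We need the following variant of a result of
Ito et al.~\cite{ito}.

\begin{lemma}\label{lem:primitive}
If a nondeterministic finite automaton with $m$ states accepts a primitive word,
then it accepts a primitive word of length $O(m^3)$.
\end{lemma}

\begin{proof}
Let $v$ be an accepted primitive word with $|v|>m$. Write $v=v_1yv_2$, where $y$
labels a loop at a state $q$ of an accepting run and $1\le|y|\le m$. Let $z$ be
the primitive root of $y$. Primitivity is invariant under cyclic shifts, so
$v_2v_1\notin z^*$.

Consider the words $u_2u_1$ such that $u_1$ leads from an initial state to $q$,
and $u_2$ leads from $q$ to a final state. They are accepted by an automaton with
$2m$ states, and the complement of $z^*$ is accepted by one with at most $m+1$
states. So some such word $w=u_2u_1\notin z^*$ has length at most $2m(m+1)$.

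Put $k=|w|+2$. The word $u_1y^ku_2$ is accepted and has length $O(m^3)$. Suppose
that its cyclic shift $y^kw$ equals $t^j$ with $j\geq2$. Then $y^k$ has the
periods $|y|$ and $|t|$, and its length is at least $|y|+|t|$. By the theorem of
Fine and Wilf~\cite{fw}, it also has the period $\gcd(|y|,|t|)$. So $t\in z^*$,
and hence $w\in z^*$, a contradiction.
\end{proof}

\begin{theorem}
Given $K$ and an LTL formula $\psi$ with a variable $x$, deciding whether
$K\models A\psi[\xi]$ for all LTL formulas $\xi$ over the propositions of $K$ is
PSPACE-complete.
\end{theorem}

\begin{proof}
\emph{Membership.} We use the standard tableau of $\neg\psi$~\cite{sc,vw}, with $x$
as a proposition. It is a generalized B\"uchi automaton of exponential size. On a
word that satisfies $\neg\psi$, the sets of true subformulas form an accepting
run. We claim that some $\xi$ falsifies $A\psi[\xi]$ iff there are finite words
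$u$ and $v$ such that:
\begin{enumerate}
\item[(i)] $v$ is primitive;
\item[(ii)] $u$ is empty, or $u$ and $v$ end in different letters;
\item[(iii)] $uv^\omega$ is a trace of $K$;
\item[(iv)] for some values of $x$ on $u$ and $v$, the tableau has a path on $u$
from an initial state to a state $t$, and a cycle on $v$ at $t$ that visits every
acceptance set.
\end{enumerate}

If $K\not\models A\psi[\xi]$, there is an ultimately periodic counterexample.
Write its trace as $uv^\omega$, with $v$ primitive and $u$ as short as possible.
Then (i)--(iii) hold. The subformulas of $\psi[\xi]$ have the same values at
positions $|u|$ and $|uv|$, which gives (iv).

Conversely, assume (i)--(iv). The suffixes of $uv^\omega$ that start at positions
below $|uv|$ are pairwise distinct. Indeed, if those at $i<j$ were equal, the
suffix at $i$ would be periodic, with least period $|v|$ by (i). Then
$i\ge|u|$ by (ii), and $j-i<|v|$ would be a smaller period. So these suffixes are
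distinguished by finite prefixes. Hence some Boolean combination $\xi$ of formulas
$X^ip$ takes on them the values of $x$ from (iv). The trace $uv^\omega$ falsifies
$\psi[\xi]$.

To test (i)--(iv), guess $u$ letter by letter. Keep only its last letter, the
tableau state $t$, and the set of states of $K$ that it reaches. The words $v$ that
satisfy (ii)--(iv) are then accepted by an automaton of exponential size. Its state
consists of a tableau state, the acceptance sets visited, the last letter, and the
relation on the states of $K$ induced by the word read so far. By
Lemma~\ref{lem:primitive}, we may assume that $|v|$ has polynomially many bits.
Guess $|v|$ and, for each of its prime divisors $d$, a position
$i_d<|v|-|v|/d$. Then guess $v$ letter by letter, run the automaton, and check that
the letters at $i_d$ and $i_d+|v|/d$ differ. Such positions exist iff $v$ is
primitive. The procedure uses polynomial space, and PSPACE is closed under
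nondeterminism and complement.

\emph{Hardness.} If $\psi$ does not contain $x$, then $K\models A(\psi\lor\xi)$
holds for all $\xi$ iff $K\models A\psi$. LTL model-checking is
PSPACE-hard~\cite{sc}.
\end{proof}

\section{Vacuity and Regular Expressions}
\label{sec:regular}

Industrial specification languages add regular expressions to LTL, and a regular
subexpression can be irrelevant just as a subformula can. In this section, we show
that the results above do not carry over to such subexpressions. We then determine
the complexity of the case that is known to be decidable.

\subsection{Regular Expressions}

Following Bustan et al.~\cite{bustan}, we build regular expressions from Boolean
formulas and a variable $y$, using union, concatenation and star. On a path, an
expression \emph{matches} intervals $(i,j)$ with $i\le j$. A Boolean formula
matches $(i,i+1)$ if it holds at $i$. The variable $y$ matches the intervals in a
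given set $J$. The three operators denote union, composition, and reflexive
transitive closure of sets of intervals.

The logic RELTL adds to LTL the formulas $\dia{e}\psi$. Such a formula holds at
$i$ if $e$ matches some $(i,j)$ and $\psi$ holds at $j$. We write $[e]\psi$ for
$\neg\dia{e}\neg\psi$. A \emph{regular context} is a formula $A\psi$, where $\psi$
is an RELTL formula that may contain $y$.

\subsection{Undecidability of Robust Definitions}

Whether a regular expression matches an interval is settled when the interval
ends. Accordingly, an \emph{interpretation} of $y$ in a model assigns a set $J$ to
each path, in such a way that membership of $(i,j)$ depends only on $i$ and the
first $j$ states of the path. Definition~\ref{def:robust} now applies to regular
contexts. In Soundness, the replacements are the regular expressions without $y$
over the propositions of $K$. In Adequacy, the interpretations are those just
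described.

\begin{theorem}\label{thm:undecidable}
No robust definition of vacuity for regular contexts is decidable, even when the
model is fixed to be $\mW$.
\end{theorem}

\begin{proof}
By the theorem of Gurevich and Koryakov~\cite{gk}, no decidable set separates the
sets of Wang tiles that cannot tile the plane from those that can tile it
periodically in both directions. Write each tile as a horizontal codeword, as in
the proof of Theorem~\ref{thm:mu}, and require the markers $11$ to be aligned
vertically. This turns a tile set into a number $d$ and a set $W$ of allowed
$d\times d$ binary patterns that does not contain the all-zero pattern. Call
$c:\mathbb Z^2\to\{0,1\}$ \emph{legal} if the pattern
$\bigl(c(i+a,j-b)\bigr)_{0\le a,b<d}$ is in $W$ for all $i$ and $j$. Then no
decidable set separates the sets $W$ with no legal coloring from those with a
periodic one.

Define
\[
\mu_{a,b}=X^a\dia{y\cdot(\neg p)^b}(\neg p\land Xp),
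\qquad
C_W=AG\Bigl(X^{2d}\neg p\limp\text{``}(\mu_{a,b})_{0\le a,b<d}\in W\text{''}\Bigr),
\]
where the quoted condition is a Boolean combination of the formulas $\mu_{a,b}$,
required only if $Fp$ holds. Consider a path on which $j$ is the last position
that satisfies $\neg p$. At a position $i\le j-2d$, the formula $\mu_{a,b}$ says
that $y$ matches the nonempty interval $(i+a,j-b)$. Let $V$ be robust.

Suppose that there is a legal coloring $c$ with period $N$ in both directions. Let
$K'$ be the product of $\mW$ with a counter of positions modulo $N$, given by
propositions $z_0,\dots,z_{N-1}$. Let $e$ be the union of the expressions
\[
z_i\cdot\true^{\,(j-i-1)\bmod N}\cdot(\true^N)^*
\]
over all $0\le i,j<N$ with $c(i,j)=1$. Then $e$ matches a nonempty interval
$(i,j)$ iff $c(i,j)=1$. So $K'\models C_W[e]$. On the other hand,
$K'\not\models C_W[\false]$, because the all-zero pattern is not allowed. By
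Soundness and Invariance, $V(\mW,C_W)$ fails.

Suppose now that $C_W$ is true under some interpretation in some variant of $\mW$.
By bisimilarity, the variant has a path $\pi$ on which $p$ never holds, and every
state of $\pi$ has a successor from which $p$ holds forever. For $i\le j$, let
$c(i,j)=1$ iff $y$ matches $(i,j)$ on $\pi$. For each $j$, consider a path that
follows $\pi$ up to position $j$ and then enters $p$. On this path and on $\pi$,
the variable $y$ matches the same intervals ending at or before $j$. Hence the
pattern of $c$ at $(i,j)$ is in $W$ whenever $0\le i\le j-2d$. So arbitrarily
large squares can be colored legally, and by compactness so can the plane.
Consequently, if there is no legal coloring, then $C_W$ is false under all
interpretations in all variants, and $V(\mW,C_W)$ holds by Adequacy.

Thus $\{W \mid V(\mW,C_W)\}$ separates the two classes, and is undecidable.
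\end{proof}

\subsection{Deciding Vacuous Satisfaction of RELTL Formulas}

The proof of Theorem~\ref{thm:undecidable} concerns vacuous failure, where one
interpretation has to serve many paths. To refute vacuous \emph{satisfaction}, a
single path is enough.

\begin{definition}[Regular Vacuity \cite{bustan}]
A regular context $A\psi$ is \emph{regularly vacuous} in $K$ if $\psi$ holds on
every path of $K$ for every set $J$ of intervals.
\end{definition}

\begin{theorem}
Deciding regular vacuity is coNEXPTIME-complete.
\end{theorem}

\begin{proof}
\emph{Membership.} We show that if there is a counterexample, then there is one of
exponential size. Replace each regular expression by an automaton without
$\varepsilon$-transitions whose symbols are Boolean formulas and $y$. For a
subformula $\dia{e}\theta$ and a state $q$ of the automaton of $e$, let
$\dia{q}\theta$ be the formula obtained by starting the automaton in $q$. We
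identify $\dia{e}\theta$ with the formula for the initial state. The
\emph{eventualities} are these formulas and the until-subformulas of $\psi$. A
\emph{type} consists of a state of $K$ and a set of subformulas and eventualities.
There are at most $T=|K|\cdot2^{O(|\psi|)}$ types. Write $t\leadsto t'$ if, for
every $y$-transition from $q$ to $q'$, the condition $\dia{q'}\theta\in t'$
implies $\dia{q}\theta\in t$.

A sequence of types $t_0t_1\cdots$ determines a graph on the pairs $(i,\eta)$ of a
position and an eventuality. It has two kinds of edges.
\begin{itemize}
\item A \emph{step} leads from $(i,\theta_1\U\theta_2)$ to
$(i+1,\theta_1\U\theta_2)$ if $\theta_1\in t_i$. A step also leads from
$(i,\dia{q}\theta)$ to $(i+1,\dia{q'}\theta)$ if some transition from $q$ to $q'$
reads a Boolean formula that is true in the state of $t_i$.
\item A \emph{$y$-edge} leads from $(i,\dia{q}\theta)$ to $(j,\dia{q'}\theta)$ if
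$i\le j$, $t_i\leadsto t_j$, and there is a $y$-transition from $q$ to $q'$. It is
a \emph{jump} if $i<j$.
\end{itemize}
The node $(i,\theta_1\U\theta_2)$ is \emph{fulfilled} if $\theta_2\in t_i$. The
node $(i,\dia{q}\theta)$ is fulfilled if $q$ is final and $\theta\in t_i$. The
sequence is \emph{correct} if its states form a path of $K$, it respects the
labeling, the Boolean connectives and $X$, and
\begin{equation}\label{eq:correct}
\eta\in t_i\quad\text{iff}\quad\text{a fulfilled node is reachable from }(i,\eta).
\end{equation}
By induction on formulas, a correct sequence lists exactly the formulas that are
true for $J=\{(i,j)\mid i\le j,\ t_i\leadsto t_j\}$.

Conversely, take a counterexample, and let $\sigma=t_0t_1\cdots$ record its states
and true formulas. The ``only if'' part of~\eqref{eq:correct} holds for $\sigma$,
because each interval $(i,j)$ matched by $y$ satisfies $t_i\leadsto t_j$. The
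``if'' part follows by backward induction along a path to a fulfilled node. The
same induction, and the local conditions, apply to every sequence that starts with
$t_0$ and whose adjacent pairs of types are all adjacent somewhere in $\sigma$.

We build a short sequence $uv^\omega$ of this kind. A \emph{cut} deletes the
positions $i+1,\dots,j$ of a sequence in which $t_i=t_j$. It creates no new
adjacent pairs. Call a type \emph{recurrent} if it occurs infinitely often in
$\sigma$. Choose $i_0$ such that all types from position $i_0$ on are recurrent.
The word $v$ is assembled from the following blocks.
\begin{itemize}
\item For a recurrent $t$ and an eventuality $\eta\in t$, let $r(t,\eta)$ be the
least number of jumps on a path to a fulfilled node from some $(i,\eta)$ with
$i\ge i_0$ and $t_i=t$. Take such a path up to its first jump, or all of it if it
has no jump. Let $B_{t,\eta}$ be the factor of $\sigma$ that it spans. Cutting
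between positions at which the path has the same type and eventuality reduces the
length to $O(T|\psi|)$. From $\eta$ at the start of this block, one reaches a
fulfilled node, or a node that can jump to $\eta'$ at every later occurrence of
some recurrent $t'$ with $r(t',\eta')<r(t,\eta)$.
\item For every eventuality in $t_{i_0}$, choose a path from position $i_0$ to a
fulfilled node, and truncate it in the same way. Let $B_0$ be the factor that
starts at $i_0$ and spans all these paths. Cutting between positions that have the
same type, and at which the paths arrive with the same set of eventualities,
reduces the length to $T\cdot2^{O(|\psi|)}$. From each eventuality in the first
type of $B_0$, one reaches a fulfilled node, or a node that can jump to an
eventuality of a recurrent type.
\end{itemize}
Every recurrent type occurs after every other one. So any two of them are joined
by a word of length at most $T$ whose adjacent pairs occur in $\sigma$ from $i_0$
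on. Using such words, join $B_0$, all blocks $B_{t,\eta}$, and all recurrent types
into a cycle $v$ that starts with $B_0$.

To obtain $u$, mark the last occurrence of each type in $t_0\cdots t_{i_0-1}$, and
apply cuts that delete no marked position for as long as possible. Then
$|u|=O(T^2)$. Each position $i$ of $uv^\omega$ now has an \emph{origin} $o$ in
$\sigma$ with two properties. The types at $i$ and $i+1$ are $t_o$ and $t_{o+1}$,
and every type that occurs after $o$ in $\sigma$ occurs after $i$ in $uv^\omega$.
In the periodic part, we can take $o\ge i_0$.

We check the ``only if'' part of~\eqref{eq:correct} for $uv^\omega$. Let $\eta$
belong to the type at $i$. Imitate a path from $(o,\eta)$ to a fulfilled node, up
to and including its first edge that leaves position $o$. This reaches a fulfilled
node, or an eventuality that belongs to the type of a later position. Repeating
this, we finish or enter the periodic part. There we finish, or jump, or arrive by
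steps at the start of $B_0$, after which we finish or jump. A jump to an
eventuality $\eta'$ of a recurrent type $t'$ can be directed to the start of a
later copy of $B_{t',\eta'}$. Induction on $r(t',\eta')$ then leads to a fulfilled
node.

So $uv^\omega$ is correct, and $|uv|\le|K|^2\cdot2^{O(|\psi|)}$. The algorithm
guesses $u$ and $v$, checks that $\psi$ is not in the first type, and checks
correctness. Condition~\eqref{eq:correct} is a reachability problem on the
positions of $uv$, where a jump from a position of $v$ may go to any position of
$v$.

\emph{Hardness.} The lower bound is due to Bustan et al.~\cite{bustan}, and we
include a short reduction. It is NEXPTIME-complete to decide whether a tile set
can tile the $2^n\times2^n$ square with $n$ given initial tiles. Let $K$ generate
all words over $\{0,1,\#,\$\}$ that start with $\#$. A cell is written as $\#$,
followed by its coordinates and its tile in binary. An LTL formula $\alpha$ of
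polynomial length says that the word lists all cells row by row, followed by
$\$^\omega$, and that the initial and horizontal constraints hold.

A second formula $\alpha'$ imposes the following at the start of each cell outside
the top row. First, $\dia{y}\true$ and $[y]\#$ hold. Second, for the coordinate
bit at offset $k$, let $f_k$ be the formula that computes its value in the cell
above from the current coordinates. Then $f_k\limp[y]X^k1$ and
$\neg f_k\limp[y]X^k0$ hold. Third, if the current tile is $t$, then
$[y]\theta_t$ holds, where $\theta_t$ says that the tile of the cell fits on top
of $t$.

These conditions force $y$ to lead from each such cell to the cell above it. So
$\alpha\land\alpha'$ holds for some path and some $J$ iff a tiling exists. Hence
$A\neg(\alpha\land\alpha')$ is regularly vacuous iff there is no tiling. Note that
this context is satisfied when $y$ is replaced by $\false$.
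\end{proof}

\section{Related Work}
\label{sec:related}

In this section, we compare our results with earlier work on vacuity, and then
name the sources of the techniques that we use.

\heading{Syntactic Vacuity.}
The definition is due to Beer et al.~\cite{beer}. Kupferman and Vardi~\cite{kv}
treat single occurrences in \ctlast. Armoni et al.~\cite{armoni} consider multiple
occurrences under the name \emph{formula vacuity}. We know of no earlier decision
procedure for that case.

\heading{Semantic Vacuity.}
The requirement that vacuity should depend neither on the logic nor on irrelevant
parts of the model comes from~\cite{armoni}. Gurfinkel and Chechik~\cite{gc}, whose
article is our starting point, express the second requirement through
bisimulation, using the amorphous semantics of French~\cite{french}. Our
Invariance axiom is theirs, and so is the 2EXPTIME lower bound.
Theorem~\ref{thm:unique} and Proposition~\ref{prop:special} confirm their
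definition for state replacements, and show how it must be completed for path
replacements. Bustan et al.~\cite{bustan} define regular vacuity and prove the
lower bound and the EXPSPACE upper bound mentioned in Section~\ref{sec:intro}.

\heading{Path Predicates and Substitution.}
Bauer et al.~\cite{bauer} prove that satisfiability is decidable for \ctlast with
atoms that depend on the path. Decidability of attainability can be derived from
their theorem by describing $K$ with a characteristic formula. What is new here is
that finite models and a single LTL replacement suffice, together with the
uniqueness theorem and the bounds that follow from the construction. Validity
under all substitutions has also been studied for formula
contexts~\cite{er} and for regular expressions with lookahead~\cite{nakamura}.

\heading{Techniques.}
In the terminology of Abadi and Lamport~\cite{al}, the monitor of
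Lemma~\ref{lem:select} is a history variable and the formula $\xi_n$ is a prophecy.
The split tree is due to Muller and Schupp~\cite{ms} and to K\"ahler and
Wilke~\cite{kw}. The connection between bisimulation quantifiers and the
$\mu$-calculus is due to D'Agostino and Hollenberg~\cite{dh}. Writing a run into a
single predicate, as in Theorem~\ref{thm:mu}, follows an idea of
Thomas~\cite{thomas} for words. Keeping the last occurrence of each type, as in
Section~\ref{sec:regular}, follows the small model construction of Etessami et
al.~\cite{evw}.

\section{Conclusion}
\label{sec:conclusion}

We have shown that three requirements determine the definition of vacuity for
\ctlast, for state and path subformulas, and for satisfied and failing
specifications. This definition, path vacuity, has the same complexity as
bisimulation vacuity and the same expressive power as the $\mu$-calculus. For
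regular subexpressions, the same requirements cannot be met by any algorithm.

On the practical side, path vacuity is polynomial in the model, and every verdict
of non-vacuity has a witness that an ordinary \ctlast model-checker can confirm.
The dependence on the formula is doubly exponential, so the tractable fragments
of~\cite{gc} remain important.

We have not treated syntactic vacuity in a fixed model beyond satisfied LTL
formulas, nor the conjectures on proof-based vacuity stated in~\cite{gc}.

\end{document}
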